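\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\eb}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Large dispersion and slow chaos]{Ginzburg--Landau attractors under large dispersion: exact shape, sharp rate and slow chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
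\begin{abstract}
The periodic 1D cubic complex Ginzburg--Landau equation with a large second-order dispersion coefficient $L$ is considered. Without any hyperbolicity assumption, its global attractor is shown to be a topological ball of explicitly given dimension, lying within distance $C/L$ of the attractor of the averaged equation. This rate is optimal. It is also shown that, although the averaged equation is gradient up to rotations of the phases, large dispersion does not remove chaos. If the linear growth rate exceeds an absolute constant, the topological entropy is positive for all large $L$. For non-integer growth rates in this range it is exactly of order $1/L$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Averaging replaces a rapidly oscillating system by a simpler one, with an error proportional to the period of the oscillations on bounded time intervals, see, e.g., \cite{SVM}, and \cite{HKM} for Ginzburg--Landau equations. Much less survives on infinite intervals. In general the global attractors are only upper semicontinuous. When the limit system is gradient and its equilibria are hyperbolic, the theory of regular attractors gives two-sided convergence, but with a H\"older rate, see \cite{BV}.

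The purpose of this paper is to obtain sharp results of this kind for the equation
\begin{equation}\label{GL}
\partial_tu=(1+iL)\partial_x^2u+\beta u-(1+i\omega)u|u|^2,\qquad x\in\R/2\pi\Z,
\end{equation}
where $\beta\in\mathbb C$, $\omega\in\R$ and $L$ is large. We put $\alpha=\Ree\beta$. The averaged equation, written for the Fourier coefficients, is
\begin{equation}\label{AV}
w_n'=(\beta-n^2)w_n-(1+i\omega)\Big(2\sum_k|w_k|^2-|w_n|^2\Big)w_n,\qquad n\in\Z.
\end{equation}
Let $\A_L$ and $\widehat\A$ be the corresponding global attractors.

Equation \eqref{GL} is the first of the three paradigms of Kostianko, Titi and Zelik \cite{KTZ}. They found that \eqref{AV} is gradient up to rotations of the phases, with finitely many tori of equilibria. Assuming that all these tori are normally hyperbolic, they obtained the bound $\dist^{sym}_{H^1}(\A_L,\widehat\A)\le CL^{-\kappa}$ for the symmetric Hausdorff distance, with an unspecified $\kappa>0$. This is \cite[Theorem 5.4]{KTZ} for real $\beta$ and $\omega=0$; the general case is indicated in Remark 5.6 there. We know of no later improvement. The tori persist for large $L$ (see \cite{Kul} for related tori) and carry a slow drift. Whether this drift can be chaotic is left open in \cite[Remark 5.5]{KTZ}. Chaos has been proved analytically for the equation with large \emph{third}-order dispersion \cite{OTZ}, where the averaged system is itself chaotic, and for a quintic equation with broken phase symmetry \cite{TZ}.

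Both attractors are trivial for $\alpha\le0$. For $\alpha>0$, arbitrary $\omega$ and all sufficiently large $L$, we prove the following.

{\bf Shape} (Theorem \ref{Tmain}). The attractor $\A_L$ is homeomorphic to a closed ball of dimension $4\lceil\sqrt\alpha\,\rceil-2$. This number is also its Hausdorff and fractal dimension.

{\bf Rate} (Theorem \ref{Tmain}). If $\alpha\le1$, then $\A_L=\widehat\A$. For every $\alpha>1$, bifurcation values included, and every $s\ge0$,
\[
C^{-1}L^{-1}\le\dist^{sym}_{H^s}(\A_L,\widehat\A)\le CL^{-1}.
\]

{\bf Chaos} (Theorem \ref{Tchaos}). If $\alpha$ exceeds an absolute constant, the topological entropy of \eqref{GL} on $\A_L$ is at least $C^{-1}L^{-1}$. For every non-integer $\alpha$ it is at most $CL^{-1}$. Thus large dispersion slows the chaos down but does not suppress it.

For the first two results we ignore the individual tori and show that the whole boundary of $\widehat\A$ is a normally hyperbolic $C^1$ sphere. In the variables $|w_n|^2$ this boundary is a carrying simplex in the sense of Hirsch \cite{Hi}. The smoothness of such simplices was studied by Mierczy\'nski \cite{Mi}, and Field's invariant sphere theorem \cite{Fi} is a related result. The persistence of the sphere is proved by the classical graph transform \cite{Fe,HPS}.

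For the third result we compute the drift. It is driven by the six-wave resonances known from the quintic Schr\"odinger equation \cite{GT}. The idea of designing a generic finite set of modes with prescribed resonances comes from \cite{CKSTT}. It was combined with Melnikov's method for Hamiltonian PDEs in \cite{GGMP}.

Section \ref{s2} contains the notation and a normal form. The attractor $\widehat\A$ is described in Section \ref{s3} and compared with $\A_L$ in Section \ref{s4}. The drift and the entropy are studied in Section \ref{s5}.

\section{Preliminaries}\label{s2}
In this section we fix the notation and remove the non-resonant terms from \eqref{GL}. We write $u=\sum u_ne_n$ with $e_n=e^{inx}$, and $\|u\|_{H^s}^2=\sum(1+n^2)^s|u_n|^2$. We put $H=H^0$ and $\|\cdot\|=\|\cdot\|_H$. All spaces are regarded as real. Constants $C$ may depend on $\alpha$, $\omega$ and the Sobolev index, but not on $L$.

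Multiplication by $e^{it\Imm\beta}$ is an isometry commuting with both flows. So the attractors and the entropy do not depend on $\Imm\beta$, and we take $\beta=\alpha$. If $\alpha\le0$, both equations give $\frac d{dt}\|u\|^2\le-2\|u\|^4$ and both attractors are $\{0\}$. From now on $\alpha>0$. Set
\begin{gather*}
\eb=1/L,\quad c=1+i\omega,\quad\lambda_n=\alpha-n^2,\quad A=\partial_x^2+\alpha,\quad A_L=A+iL\partial_x^2,\\
F(u)=u|u|^2,\qquad M(w)=\sum(2\|w\|^2-|w_n|^2)w_ne_n.
\end{gather*}
Let $P$ be the projector onto the $d=2\lceil\sqrt\alpha\,\rceil-1$ modes with $\lambda_n>0$. Let $Q=1-P$ and $E=PH\cong\R^{2d}$, and let $\lambda$ be the least positive $\lambda_n$. A \emph{rotation} is a map $(u_n)\mapsto(e^{i\varphi_n}u_n)$; an example is $\F(\tau)=e^{i\tau\partial_x^2}$. Rotations commute with the flow of \eqref{AV}.

We use the following facts from \cite[Theorem 3.2, Corollaries 3.4 and 4.5, Propositions 4.1 and 4.2]{KTZ}.

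\begin{proposition}\label{Pknown}
Equations \eqref{GL} and \eqref{AV} generate semigroups $S_L(t)$ and $\widehat S(t)$ in every $H^s$, $s\ge0$. Orbits of bounded sets are bounded uniformly in $L$. The global attractors $\A_L$ and $\widehat\A$ are the unions of the complete bounded trajectories, and are bounded in every $H^s$ uniformly in $L$. Moreover, $\sup_{u\in\A_L}\dist_{H^s}(u,\widehat\A)\to0$ as $L\to\infty$.
\end{proposition}

For $t>0$ the solution $S_L(t)u$ is analytic in $(t,u)$, see \cite[Section 3.4]{He}. In particular $S_L(t)$ is injective. Equation \eqref{AV} gives $\frac d{dt}|w_n|^2\le2(\lambda_n-|w_n|^2)|w_n|^2$. Hence $\widehat\A\subset E$ and
\begin{equation}\label{Qdec}
\|Q\widehat S(1)w\|_{H^s}\le\min\{\|Qw\|_{H^s},\,C\|Qw\|\}.
\end{equation}

For a linear operator $B$ we write $[B,Z](z)=BZ(z)-DZ(z)Bz$, where
\begin{equation}\label{Z}
Z(z)=ic\sum_{j\ne k,\ l\ne k}\frac{z_j\bar z_kz_l}{2(j-k)(l-k)}\,e_{j-k+l}.
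\end{equation}

\begin{lemma}\label{Lnf}
Let $s\ge3$. On any fixed ball of $H^s$ and for large $L$, the substitution $u=z+\eb Z(z)$ is invertible and transforms \eqref{GL} into
\begin{equation}\label{NF}
\partial_tz=A_Lz-cM(z)+\eb R(z)+\eb^2R_\eb(z),
\end{equation}
where
\begin{equation}\label{R}
R(z)=[A,Z](z)+DZ(z)(cM(z))-c\,DF(z)Z(z).
\end{equation}
The maps $R$ and $R_\eb$ take values in $H^s$ and are bounded in $C^1$ on that ball, uniformly in $L$.
\end{lemma}
\begin{proof}
The coefficients in \eqref{Z} are bounded. So $Z$ is a bounded cubic map of $H^r$ for every $r\ge1$, and the substitution is $O(\eb)$-close to the identity in $C^1$.

For $n=j-k+l$ put $\Omega=n^2-j^2+k^2-l^2=2(j-k)(l-k)$. The monomials of $F$ with $\Omega=0$ add up to $M$. The operation $[i\partial_x^2,\cdot]$ multiplies a monomial by $-i\Omega$, so $[i\partial_x^2,Z]=c(F-M)$. Substituting into \eqref{GL}, we get in $H^{s-2}$
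\[
(1+\eb DZ(z))(\partial_tz-A_Lz)=-cM(z)+\eb[A,Z](z)-c\big(F(z+\eb Z(z))-F(z)\big).
\]
It remains to check that $[A,Z]$ is bounded in $H^s$. Its coefficients are $ic(2k^2-2\alpha-\Omega)/\Omega$. Since $|k|/|j-k|\le1+\min\{|j|,|k|\}$, they are bounded by $C(1+m^2)$, where $m$ is the median of $|j|,|k|,|l|$. By Young's inequality the trilinear form is bounded in $H^s$ as soon as $\sum(1+n^2)|z_n|\le C\|z\|_{H^s}$. This holds for $s\ge3$.
\end{proof}

\begin{corollary}\label{Cav}
Let $s\ge3$. On any ball of $H^s$ and any bounded interval of times $t\ge0$,
\[
\|\F(-Lt)S_L(t)-\widehat S(t)\|_{C^1}\le C\eb .
\]
\end{corollary}
Indeed, $\F(-Lt)z(t)$ solves \eqref{AV} with an additional term which is $O(\eb)$ in $C^1$. It suffices to apply Duhamel's formula and Gronwall's inequality to this equation and to its linearization.

\section{The attractor of the averaged equation}\label{s3}
Here we show that $\widehat\A$ is a ball with a normally hyperbolic boundary. We first work in $E$, so all indices satisfy $\lambda_n\ge\lambda$. Solutions have the form $w_n=\rho_ne^{i\phi_n}$, where $\rho\in\R^d_+=[0,\infty)^d$ and
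\begin{equation}\label{rho}
\rho_n'=(\lambda_n-2|\rho|^2+\rho_n^2)\rho_n,\qquad\phi_n'=-\omega(2|\rho|^2-\rho_n^2).
\end{equation}
The $\rho$-system is gradient and has at most one equilibrium in $\R_+^d$ with a given support. Therefore each of its trajectories converges. A variation $\xi_n=(a_n+ib_n)e^{i\phi_n}$ satisfies
\begin{equation}\label{var}
a'=J(\rho)a,\qquad b_n'=(\lambda_n-2|\rho|^2+\rho_n^2)b_n-\omega\rho_n(4\rho\cdot a-2\rho_na_n),
\end{equation}
with the symmetric matrix $J(\rho)=\operatorname{diag}(\lambda_n-2|\rho|^2+3\rho_n^2)-4\rho\otimes\rho$.

Consider the adjoint equation $\nu'=-J\nu$. It conserves $\nu\cdot a$. It also preserves $\R_+^d$, because the off-diagonal entries of $-J$ are non-negative. For $\nu\in\R^d_+$,
\begin{equation}\label{nu}
\begin{aligned}
(\nu\cdot\rho)'&=\sum(4|\rho|^2-2\rho_n^2)\nu_n\rho_n\ge2|\rho|^2\,\nu\cdot\rho,\\
(|\nu|^2)'&\le8(\nu\cdot\rho)^2+(4|\rho|^2-2\lambda)|\nu|^2 .
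\end{aligned}
\end{equation}
Hence $\eta=\nu/(\nu\cdot\rho)$ satisfies $(|\eta|^2)'\le8-2\lambda|\eta|^2$. Fix any $\delta>0$ with $\delta^2\le\lambda/4$. The pair $(\rho,\eta)$ solves an autonomous system, for which the compact set
\[
\N=\{(\rho,\eta)\in\R^d_+\times\R^d_+:\ |\rho|^2\le\alpha,\ \ \eta\cdot\rho=1,\ \ |\eta|\le1/\delta\}
\]
is forward invariant. Note that $|\rho|\ge\delta$ on $\N$. Put $\E(\tau,t)=\exp(-2\int_\tau^t|\rho|^2)$.

\begin{lemma}\label{Ldom}
Along any trajectory in $\N$, for $\tau\le t$ and any solution $a\perp\nu$ of $a'=Ja$,
\begin{equation}\label{dom}
|\nu(\tau)|\le C\E(\tau,t)|\nu(t)|,\qquad|a(\tau)|\le Ce^{-\lambda(t-\tau)/2}\E(\tau,t)^{-1}|a(t)|.
\end{equation}
\end{lemma}
\begin{proof}
The first estimate follows from \eqref{nu}, since $|\nu|$ and $\nu\cdot\rho$ are comparable on $\N$.

Let $g(\rho,\eta)$ be the largest number $g\le\lambda$ such that the quadratic form of $J(\rho)+2|\rho|^2-g$ is non-negative on $\eta^\perp$. This function is continuous, and $(\log|a|)'\ge g-2|\rho|^2$. We claim that $g\to\lambda$ along every trajectory.

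An $\omega$-limit point $(\rho^*,\eta^*)$ lies on a complete trajectory in $\N$ with $\rho\equiv\rho^*$. The first estimate gives $|e^{-tJ(\rho^*)}\eta^*|\le Ce^{2|\rho^*|^2t}$ for $t\le0$. So $\eta^*$ belongs to the non-positive spectral subspace of $J(\rho^*)+2|\rho^*|^2$. The form of this matrix is at least $\lambda$ on the unit vectors orthogonal to $\rho^*$. By the min-max principle, all its eigenvalues except the lowest are at least $\lambda$. Thus $\eta^*$ is the lowest eigenvector and $g(\rho^*,\eta^*)=\lambda$, which proves the claim.

Consequently, for every initial point there is a time $t\ge1$ with $\int_0^t(g-\lambda/2)>0$. By compactness of $\N$ these times can be taken bounded. Concatenating them gives $\int_\tau^tg\ge\lambda(t-\tau)/2-C$, and the second estimate follows.
\end{proof}

Let $B_0=\{w\in E:\|w\|\le\delta\}$, $B_t=\widehat S(t)B_0$ and $\Sigma_t=\partial B_t$. The flow crosses $\Sigma_0$ strictly outwards, so $B_\tau\subset\operatorname{int}B_t$ for $\tau<t$. An outer normal to $\Sigma_t$ at $w(t)$ is $(\nu_ne^{i\phi_n})$, where $\nu(0)=\rho(0)$, and the corresponding pair $(\rho,\eta)$ lies in $\N$. Since $\eta\cdot\rho=1$, a ray from the origin can only cross $\Sigma_t$ transversally and outwards, so it does so exactly once.

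It follows that $B_t=\{p_t\le1\}$, where $p_t$ is smooth on $E\setminus\{0\}$, positively homogeneous of degree one and rotation invariant. Moreover,
\begin{equation}\label{grad}
\nabla p_t(w)=(\eta_ne^{i\phi_n}),\qquad w\in\Sigma_t.
\end{equation}
Let $\Sp$ be the unit sphere of $E$.

\begin{theorem}\label{Tlim}
As $t\to\infty$, the functions $p_t$ converge in $C^1(\Sp)$ to a positive function $p$, and $\widehat\A=\{w\in E:p(w)\le1\}$. Along non-zero solutions in $E$,
\begin{equation}\label{logistic}
\frac d{dt}p(w)=m(v)\,p(w)(1-p(w)^2),\qquad v=w/p(w),
\end{equation}
where $m$ is continuous on $\Sigma=\{p=1\}$ and $m(v)\ge\|v\|^2\ge\delta^2$.
\end{theorem}
\begin{proof}
The functions $p_t$ decrease in $t$, are $1/\delta$-Lipschitz and are at least $\alpha^{-1/2}$ on $\Sp$. So they converge uniformly on $\Sp$, and $\Sigma=\lim\Sigma_t$ is invariant.

Let $t_k\to\infty$ and $\Sigma_{t_k}\ni w^k\to w\in\Sigma$. By \eqref{grad}, each limit point of $\nabla p_{t_k}(w^k)$ has the form $(\eta_ne^{i\phi_n})$, where $w_n=\rho_ne^{i\phi_n}$ and $(\rho,\eta)$ lies on a complete trajectory in $\N$. We show that this vector is determined by $w$.

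Suppose $(\rho,\tilde\eta)$ also lies on a complete trajectory in $\N$, and let $a\perp\eta$. By \eqref{dom}, for $\tau\le0$,
\[
|\tilde\eta\cdot a|=|\tilde\nu(\tau)\cdot a(\tau)|\le Ce^{\lambda\tau/2}|a|.
\]
Letting $\tau\to-\infty$ shows that $\tilde\eta$ is parallel to $\eta$, so $\tilde\eta=\eta$. The phase $\phi_n$ is undetermined only if $\rho_n=0$. In that case $\nu_n(\tau)=\eta_ne^{\lambda_n|\tau|}\E(\tau,0)$, and \eqref{dom} forces $\eta_n=0$.

Thus $\nabla p_{t_k}(\theta_k)$ has a limit depending only on $\theta$ whenever $t_k\to\infty$ and $\theta_k\to\theta$ in $\Sp$. As $\Sp$ is compact, $\nabla p_t$ converges uniformly, and \eqref{grad} holds for $p$ on $\Sigma$.

Finally, the field $X(w)=Aw-cM(w)$ is tangent to $\Sigma$ and satisfies $X(pv)=pX(v)+(p-p^3)cM(v)$. This gives \eqref{logistic} with
\[
m(v)=\sum\eta_n\rho_n(2|\rho|^2-\rho_n^2)\ge|\rho|^2.
\]
By \eqref{logistic}, the complete bounded trajectories fill exactly the set $\{p\le1\}$.
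\end{proof}

On $\{u\in H^3:Pu\ne0\}$ we use the $C^1$ coordinates
\[
\theta=Pu/\|Pu\|\in\Sp,\qquad y=(p(Pu)-1,\,Qu)\in Y=\R\times QH^3 .
\]
Then $\Sigma=\{y=0\}$. Rotations act by isometries of $\Sp$ and by linear isometries of $Y$.

\begin{corollary}\label{CNH}
There is $T>0$ such that $\widehat S(T)$, written as $(\theta,y)\mapsto(\hat f,\hat g)$, satisfies $\hat g(\theta,0)=0$ and
\[
\|\partial_y\hat g(\theta,0)\|\le\chi(\theta)/4,\qquad\text{where }\ \chi(\theta)=\min\{1,\|\partial_\theta\hat f(\theta,0)^{-1}\|^{-1}\}.
\]
\end{corollary}
\begin{proof}
On $E$ the linearization of \eqref{AV} splits into its $P$- and $Q$-parts. The $Q$-part is $\xi_n'=(\lambda_n-2c|\rho|^2)\xi_n$ with $\lambda_n\le0$. The linearization of \eqref{logistic} at $p=1$ has coefficient $-2m\le-2|\rho|^2$. Hence $\|\partial_y\hat g(\theta,0)\|\le\E(0,T)\le e^{-2\delta^2T}$.

A variation $\xi\in E$ is tangent to $\Sigma$ exactly when $a\perp\nu$. Integrating the $b$-equation in \eqref{var} backwards gives
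\[
|b(0)|\le e^{-\lambda T}\E(0,T)^{-1}|b(T)|+C\int_0^Te^{-\lambda\tau}\E(0,\tau)^{-1}|a(\tau)|\,d\tau .
\]
With \eqref{dom}, this yields $\|\xi(0)\|\le Ce^{-\lambda T/2}\E(0,T)^{-1}\|\xi(T)\|$ for tangent variations. It remains to take $T$ large.
\end{proof}

\section{The limit $L\to\infty$}\label{s4}
This section is devoted to our first main result.

\begin{theorem}\label{Tmain}
Let $\alpha>0$ and $\omega\in\R$. For all $L\ge L_0(\alpha,\omega)$ the following holds.

\noindent 1) There is a homeomorphism $\Psi_L:\widehat\A\to\A_L$ such that, for every $s\ge0$,
\begin{equation}\label{rate}
\sup_{w\in\widehat\A}\|\Psi_L(w)-w\|_{H^s}\le C_s/L .
\end{equation}
2) The attractor $\A_L$ is the closure of the unstable set of zero. It is homeomorphic to a closed ball of dimension $2d=4\lceil\sqrt\alpha\,\rceil-2$, and its Hausdorff and fractal dimensions in $H$ equal $2d$.

\noindent 3) If $\alpha\le1$, then $\A_L=\widehat\A$. If $\alpha>1$, then $\sup_{u\in\A_L}\dist_H(u,\widehat\A)\ge C^{-1}/L$.
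\end{theorem}

We need one lemma near zero and one near $\Sigma$. The first also covers the case where $\alpha$ is a perfect square, so that zero is not hyperbolic.

\begin{lemma}\label{Lzero}
There are $\delta_0>0$ and $\delta\in(0,\sqrt\lambda/2]$, independent of $L$, and smooth maps $h_L:B_0\to QH^3$ with
\[
\|h_L\|_{C^0}\le C\eb,\qquad\|h_L\|_{C^1}\le C\eb^{1/2},
\]
such that the disc $\mathcal D_L=\{v+h_L(v):v\in B_0\}$ and its boundary $\Sigma_0^L$ have the following properties.

\noindent 1) $\mathcal D_L\subset\A_L$. The trajectory through a point of $\mathcal D_L$ depends smoothly on that point, lies in $\mathcal D_L\setminus\Sigma^L_0$ for $t<0$, and tends to zero as $t\to-\infty$.

\noindent 2) Every non-zero trajectory in $\A_L$ with $\|u(t)\|\le\delta_0$ for all sufficiently negative $t$ meets $\Sigma_0^L$.
\end{lemma}
\begin{proof}
Let $u(t)\in\A_L$ be a non-zero trajectory with $\|u(t)\|\le\delta_0$ for $t\le0$. Put $v=Pu$ and $q=Qu$. Interpolation with the $H^6$ bound gives $\|u\|_{H^3}^2\le C\|u\|$. Also $|F(u)-F(q)|\le C(|v|^3+|v||q|^2)$ pointwise, and $\Ree c=1$. The energy identities and Young's inequality therefore give
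\[
\frac d{dt}\|q\|^2\le-\|q\|^4+\tfrac12K^4\|v\|^4,\qquad\frac d{dt}\|v\|^2\ge2\lambda\|v\|^2-C\delta_0\|u\|\|v\|,
\]
with $K$ independent of $L$ and $\delta_0$.

For small $\delta_0$ we get $\frac d{dt}\|v\|^2\ge\lambda\|v\|^2$ in the cone $\|q\|\le K\|v\|$. Outside the cone and on its boundary, $\frac d{dt}\|q\|^2\le-\frac12\|q\|^4$. So the trajectory cannot leave the cone. If it were outside at some time, it would be outside at all earlier times, and $\|q\|$ would blow up backwards. Thus, for $t\le0$,
\begin{equation}\label{cone}
\|q\|\le K\|v\|,\qquad\frac d{dt}\|v\|^2\ge\lambda\|v\|^2,\qquad\|u(t)\|_{H^3}\le C\delta_0^{1/2}e^{\lambda t/4}.
\end{equation}
Hence $u$ solves the Lyapunov--Perron equation
\[
u(t)=e^{tA_L}v(0)-c\int_0^te^{(t-\tau)A_L}PF(u)\,d\tau-c\int_{-\infty}^te^{(t-\tau)A_L}QF(u)\,d\tau
\]
in the space with norm $\sup_{t\le0}e^{-\lambda t/4}\|u(t)\|_{H^3}$.

We have $\|e^{tA_L}P\|\le e^{\lambda t}$ for $t\le0$ and $\|e^{tA_L}Q\|\le1$ for $t\ge0$. So the integral terms define a cubic map of this space, bounded uniformly in $L$. For $\|v(0)\|\le\delta_0$ with $\delta_0$ small, the equation therefore has a unique solution in a fixed small ball. This solution has norm at most $C\|v(0)\|$ and is smooth in $v(0)$, with uniformly bounded derivatives. It extends to a complete bounded trajectory. Put $h_L(v(0))=Qu(0)$. If $\delta/\delta_0$ is small, 1) and 2) follow from \eqref{cone} and uniqueness.

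Both semigroups fix zero, so Corollary \ref{Cav} and \eqref{Qdec} give
\[
\|q(t+1)\|_{H^3}\le\|q(t)\|_{H^3}+C\eb\|u(t)\|_{H^3}.
\]
Summation over $t=-1,-2,\dots$ gives $\|h_L\|_{C^0}\le C\eb$. The $C^1$ bound follows by interpolation with the uniform $C^2$ bound.
\end{proof}

Given $r,\ell>0$, put $U=\{\|y\|\le r\}$. Call $\gamma\in C^1(\Sp,Y)$ \emph{admissible} if $\|\gamma\|_\infty\le r$ and $\|D\gamma\|_\infty\le\ell$.

\begin{lemma}\label{Lgraph}
There are $r,\ell>0$ such that, for large $L$, each of the maps $\Phi=S_L(T)$ and $\Phi=\widehat S(T)$ has the following properties. It sends $U$ into $U$, and it sends the graph of an admissible $\gamma$ onto the graph of an admissible $\gamma_1$. If $(\theta,y)\in U$ and $\Phi(\theta,y)=(\theta_1,y_1)$, then
\begin{equation}\label{contr}
\|y_1-\gamma_1(\theta_1)\|\le\tfrac12\|y-\gamma(\theta)\| .
\end{equation}
\end{lemma}
\begin{proof}
Put $\chi_0=\min\chi$, $C_0=1+\max\|\partial_y\hat f(\cdot,0)\|$, $\ell=\chi_0/(8C_0)$ and $\kappa=\chi_0\ell/8$. Write $\Phi=(f,g)$. The rotation $\F(LT)$ acts isometrically. So, by Corollaries \ref{Cav} and \ref{CNH}, for small $r$ and large $L$ we have $\|g(\theta,0)\|\le C\eb$ and, in $U$,
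\[
|\partial_\theta f\,\xi|\ge(\chi-\kappa)|\xi|,\quad\|\partial_yf\|\le C_0,\quad\|\partial_\theta g\|\le\kappa,\quad\|\partial_yg\|\le\chi/4+\kappa .
\]
In particular $\Phi(U)\subset U$. A vector $(\xi,\zeta)$ with $\|\zeta\|\le\ell|\xi|$ is sent to a vector $(\xi_1,\zeta_1)$ with $|\xi_1|\ge\frac34\chi|\xi|$ and $\|\zeta_1\|\le\frac12\ell\chi|\xi|$.

Thus $\theta\mapsto f(\theta,\gamma(\theta))$ is a covering of $\Sp$. Up to a rotation it is uniformly close to the diffeomorphism $\hat f(\cdot,0)$. It therefore has degree $\pm1$ and is a diffeomorphism. Hence the image of the graph is an admissible graph. Comparing the images of $(\theta,y)$ and $(\theta,\gamma(\theta))$ gives \eqref{contr}, with the constant $\frac14+\kappa+\ell C_0\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
\emph{Step 1. The spheres $\Sigma_t^L=S_L(t)\Sigma_0^L$.} Each $\Sigma_t$ is the graph of a function $\hat\gamma_t:\Sp\to Y$, and $\hat\gamma_t\to\hat\gamma_\infty=0$ in $C^1$ by Theorem \ref{Tlim}. Fix $t_0$ such that $2\hat\gamma_t$ is admissible for $t\ge t_0$. For $t\le t_0+T$ we use Lemma \ref{Lzero}, Corollary \ref{Cav} and the rotation invariance of $\Sigma_t$. They show that $\Sigma_t^L$ is the graph of a function $\gamma_t$, with $\|\gamma_t-\hat\gamma_t\|_{C^1}\to0$ uniformly as $L\to\infty$, and
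\begin{equation}\label{close}
\|\gamma_t-\hat\gamma_t\|_\infty\le C\eb .
\end{equation}
By Lemma \ref{Lgraph}, $\Sigma_t^L$ is then the graph of an admissible $\gamma_t$ for every $t\ge t_0$.

Let $t\ge t_0$ and $u\in\Sigma^L_t$. The point $S_L(T)u$ is within $C\eb$ of a rotation of $\widehat S(T)u$. So \eqref{contr} for $\widehat S(T)$ gives
\[
\|\gamma_{t+T}-\hat\gamma_{t+T}\|_\infty\le\tfrac12\|\gamma_t-\hat\gamma_t\|_\infty+C\eb .
\]
Hence \eqref{close} holds for all $t\ge0$.

For fixed $L$, the function $\gamma_t(\theta)$ is $C^1$ in $(t,\theta)$ by the implicit function theorem. Applying \eqref{contr} for $S_L(T)$, we obtain
\begin{equation}\label{lip}
\|\gamma_t-\gamma_{t'}\|_\infty\le C(L)\,2^{-t/T}(t'-t),\qquad0\le t\le t'.
\end{equation}
So $\gamma_t$ converges to a Lipschitz function $\gamma_\infty$. Its graph $\Sigma^L_\infty\subset\A_L$ is strictly invariant, and by \eqref{contr} it equals $\bigcap_kS_L(kT)U$.

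\emph{Step 2. The attractor contains nothing else.} We claim that
\begin{equation}\label{union}
\A_L=(\mathcal D_L\setminus\Sigma_0^L)\cup\bigcup_{0\le t\le\infty}\Sigma_t^L .
\end{equation}
By \eqref{logistic}, there is $t_1$ such that $\widehat S(t)w\in\{\|y\|\le r/2\}$ whenever $t\ge t_1$, $w\in\widehat\A$ and $\|w\|\ge\delta_0/2$. Let $L$ be large, $u\in\A_L$ and $\|u\|\ge\delta_0$. Proposition \ref{Pknown} and Corollary \ref{Cav} give $S_L(t)u\in U$ for $t\in[t_1,t_1+T]$, and hence for all $t\ge t_1$.

Now take a complete trajectory in $\A_L$. If $\|u(t)\|\ge\delta_0$ for arbitrarily negative $t$, it stays in $U$ and so lies in $\Sigma^L_\infty$. Otherwise it is zero or meets $\Sigma_0^L$, by Lemma \ref{Lzero}. This proves \eqref{union}. The union is disjoint, by the injectivity of $S_L(t)$, part 1) of Lemma \ref{Lzero} and the invariance of $\Sigma_\infty^L$.

\emph{Step 3. Assertions 1) and 2).} Define $\Psi_L(v)=v+h_L(v)$ on $B_0$, and let $\Psi_L$ send $(\theta,\hat\gamma_t(\theta))$ to $(\theta,\gamma_t(\theta))$ for $0\le t\le\infty$. The two definitions agree on $\Sigma_0$. By Step 2, $\Psi_L$ is a continuous bijection of compact sets, hence a homeomorphism.

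Lemma \ref{Lzero} and \eqref{close} give \eqref{rate} for $s\le3$. In particular $\|Qu\|\le C\eb$ on $\A_L$. Since $\A_L=S_L(1)\A_L$, Corollary \ref{Cav} and \eqref{Qdec} give $\|Qu\|_{H^s}\le C_s\eb$ on $\A_L$. As $E$ is finite-dimensional, \eqref{rate} follows for all $s$.

By \eqref{lip}, $\gamma_t(\theta)$ is a Lipschitz function of $(2^{-t/T},\theta)\in[0,1]\times\Sp$. So $\A_L$ is the union of a smooth $2d$-dimensional disc and a Lipschitz image of $[0,1]\times\Sp$. Both dimensions therefore equal $2d$. The rest of 2) follows from \eqref{union} and Theorem \ref{Tlim}.

\emph{Step 4. Assertion 3).} If $\alpha\le1$, then $E$ consists of constants, on which \eqref{GL} and \eqref{AV} coincide. Hence $h_L=0$ and $\A_L=\widehat\A$.

Let $\alpha>1$, $N=\lceil\sqrt\alpha\,\rceil-1$ and $w=\frac\delta2(e_N+e_{-N})\in B_0$. The function $\tilde u(t)=\F(-Lt)S_L(t)\Psi_L(w)$ has a uniformly bounded time derivative in $H^1$. So $\tilde u(t)=w+O(\eb)$ for $0\le t\le t_*=\pi/(8N^2L)$, and on this interval
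\[
\tilde u_{3N}'=-c(\delta/2)^3e^{8iN^2Lt}+O(\eb).
\]
Therefore $|\tilde u_{3N}(t_*)-\tilde u_{3N}(0)|=|c|\delta^3\eb/(32N^2)+O(\eb^2)$. The mode $3N$ vanishes on $\widehat\A$, so the lower bound follows.
\end{proof}

\section{Chaotic drift on the invariant tori}\label{s5}
We now turn to the dynamics inside the ball. Let $h(L)$ be the topological entropy of the flow $S_L(t)$ on $\A_L$; see \cite{KH} for the standard facts about entropy and hyperbolic sets.

\begin{theorem}\label{Tchaos}
There are absolute constants $\alpha_0,\kappa_0>0$ such that, for every $\omega\in\R$ and all $L\ge L_1(\alpha,\omega)$:

\noindent 1) if $\alpha\ge\alpha_0$, then $h(L)\ge\kappa_0(1+\omega^2)\alpha^2/L$;

\noindent 2) if $\alpha\notin\Z$, then $h(L)\le C/L$.
\end{theorem}

By \cite[Lemma 5.1]{KTZ}, the zeros of $V(z)=Az-M(z)$ form finitely many tori
\[
\mathcal T_\Lambda=\{|z_n|=\rho_n\text{ for }n\in\Lambda,\ \ z_n=0\text{ for }n\notin\Lambda\},
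\]
where
\[
\rho_n^2=n^2+\mu>0,\qquad\mu=\frac{\alpha-2\sum_{n\in\Lambda}n^2}{2|\Lambda|-1}.
\]
The empty set $\Lambda$ gives the origin. Call $\mathcal T_\Lambda$ \emph{hyperbolic} if $n^2+\mu\ne0$ for all $n\notin\Lambda$. This holds if $\mu>0$ or $\alpha\notin\Z$. Near $\mathcal T_\Lambda$ in $H^3$ we use new coordinates
\[
\psi_n=\arg z_n-\omega\log(|z_n|/\rho_n)\ \ (n\in\Lambda),\qquad y=\big((|z_n|-\rho_n)_{n\in\Lambda},(z_n)_{n\notin\Lambda}\big).
\]
The point of this choice is that $\psi_n'=\Imm(\bar cz_n'/z_n)$, to which the term $cM(z)$ contributes nothing. The next lemma is a quantitative form of the persistence statement in \cite[Theorem 5.4]{KTZ}.

\begin{lemma}\label{Ltorus}
Let $\mathcal T_\Lambda$ be hyperbolic. There is $r>0$ such that, for large $L$, the complete trajectories of \eqref{NF} with $\sup\|y\|\le r$ fill a torus $y=y_L(\psi)$. The function $y_L$ is $O(\eb)$ and is Lipschitz uniformly in $L$. The flow on this torus is generated by a field with Lipschitz constant $O(\eb)$, of the form
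\begin{equation}\label{psi}
\psi_n'=\varpi_n+\eb G_n(\psi)+O(\eb^2),\qquad\varpi_n=-Ln^2-\omega\lambda_n .
\end{equation}
Here $G_n=\Imm(\bar cR_n(z)/z_n)$ is evaluated at $z=\sum_{k\in\Lambda}\rho_ke^{i\psi_k}e_k$.
\end{lemma}
\begin{proof}
Equation \eqref{NF} takes the form
\[
\psi'=\varpi+\eb f_1(\psi,y),\qquad y'=By+f_2(y)+\eb f_3(\psi,y).
\]
Here $f_1,f_3$ are uniformly bounded in $C^1$, and $f_2$ is smooth, independent of $L$ and $O(\|y\|^2)$. On the modes in $\Lambda$, $B$ is the symmetric matrix $2\operatorname{diag}(\rho_n^2)-4\rho\otimes\rho$. It is congruent to $I-2\,\mathbf1\otimes\mathbf1$, hence invertible. On the other modes $B$ is diagonal, with real parts $-n^2-\mu$. So $B$ has a Green function with $\|\mathcal G(t)\|\le Ce^{-2\kappa|t|}$, uniformly in $L$, for some $\kappa>0$.

The trajectories in question are the solutions of
\[
\psi(t)=\psi^0+\varpi t+\eb\int_0^tf_1\,d\tau,\qquad y=\mathcal G*(f_2+\eb f_3).
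\]
Consider the continuous pairs with $|\psi(t)-\psi^0-\varpi t|\le|t|$ and $\|y(t)\|\le r$, in the supremum metric with weight $e^{-\kappa|t|}$. For small $r$ and $\eb$ the right-hand side is a contraction of this set. Its fixed point is Lipschitz in $\psi^0$ and satisfies $\sup\|y\|\le C\eb$. We put $y_L(\psi^0)=y(0)$, and \eqref{psi} follows.
\end{proof}

To compute the drift, call two triples $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$ a \emph{resonance} if
\[
\sum a_i=\sum b_i,\qquad\sum a_i^2=\sum b_i^2 .
\]
Then $\prod(x-a_i)-\prod(x-b_i)$ is a constant $\Delta$. If $\Delta=0$, the triples coincide up to order and the resonance is \emph{trivial}. Otherwise they are disjoint. Let $m=\frac13\sum a_i$. For $n\in\Lambda$ define
\begin{gather}
\sigma_n=2\Big(\sum_{k\in\Lambda\setminus\{n\}}\frac1{n-k}\Big)^2-\frac52\sum_{k\in\Lambda\setminus\{n\}}\frac1{(n-k)^2},\label{sigma}\\
W_n(\psi)=\sigma_n+\sum\frac{n-m}{\Delta}\cos\Big(\sum_i\psi_{a_i}-\sum_i\psi_{b_i}\Big).\label{W}
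\end{gather}
The outer sum in \eqref{W} is over the non-trivial resonances of ordered triples in $\Lambda$ with $b_3=n$.

\begin{lemma}\label{Ldrift}
Fix $\Lambda$ and let $\mu\ge1$. After a change of $\psi$ which is $O(\eb^2)$-close to the identity in $C^1$, equation \eqref{psi} becomes
\[
\psi'=\varpi+\eb|c|^2\mu^2\big(W(\psi)+O(\mu^{-1})\big)+O(\eb^2).
\]
The constant in $O(\mu^{-1})$ depends only on $\Lambda$.
\end{lemma}
\begin{proof}
$G$ is a trigonometric polynomial whose harmonics $G^{\mathbf k}e^{i\mathbf k\cdot\psi}$ satisfy $\sum\mathbf k_n=0$. Hence $\mathbf k\cdot\varpi=(\omega-L)\sum\mathbf k_nn^2$. We remove the harmonics with $\sum\mathbf k_nn^2\ne0$ by subtracting $\eb G^{\mathbf k}e^{i\mathbf k\cdot\psi}/(i\mathbf k\cdot\varpi)=O(\eb^2)$ from $\psi$. This removes the whole contribution of the first two terms of \eqref{R}, because $Z$ contains only monomials with $\Omega\ne0$.

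Since $DF(z)Z=2|z|^2Z+z^2\bar Z$, what remains of $G_n$ is
\[
|c|^2\Ree\sum(\bar cK_2-cK_1)\frac{z_{a_1}z_{a_2}z_{a_3}\bar z_{b_1}\bar z_{b_2}}{z_n},
\]
where
\[
K_1=\frac1{(a_1-b_1)(a_2-b_1)},\qquad K_2=\frac1{2(b_1-a_1)(b_2-a_1)} .
\]
The sum is over all resonances in $\Lambda$ with $b_3=n$, and a fraction with zero denominator is omitted. Each monomial has modulus $\mu^2(1+O(\mu^{-1}))$.

For a non-trivial resonance, $\prod_i(b_1-a_i)=\Delta$ and $\prod_i(a_1-b_i)=-\Delta$. So $K_1=(b_1-a_3)/\Delta$ and $K_2=(n-a_1)/(2\Delta)$. Their means over the permutations of $a$ and of $(b_1,b_2)$ are $(m-n)/(2\Delta)$ and $(n-m)/(2\Delta)$. As $c+\bar c=2$, we obtain the coefficient in \eqref{W}.

For a trivial resonance the monomial is positive, so its coefficient is $K_2-K_1$. Put $\mathsf s_j=\sum_{k\ne n}(n-k)^{-j}$. The term $K_1$ is present only if $a_3=b_1$, and $K_2$ only if $a_1=n$. Writing $(b_1,b_2)=(k,l)$ and symmetrizing in $k,l$, we find
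\begin{align*}
\sum K_1&=\sum_{k\ne n}\sum_{l\ne k}\frac{2-\delta_{ln}}{(n-k)(l-k)}=2\mathsf s_2-\mathsf s_1^2,\\
\sum K_2&=\sum_{k,l\ne n}\frac{2-\delta_{kl}}{2(k-n)(l-n)}=\mathsf s_1^2-\tfrac12\mathsf s_2 .
\end{align*}
The difference is $\sigma_n$. None of the resulting coefficients depends on $\omega$, which gives the last assertion.
\end{proof}

The field $W$ makes sense for any finite $\Lambda\subset\R$, and a dilation of $\Lambda$ only multiplies it by a positive constant. We now choose $\Lambda$ so that it is chaotic.

\begin{lemma}\label{Ldesign}
There is a set $\Lambda\subset\Z$ of $22$ elements with three resonances $(a^j,b^j)$ such that the angles $\vartheta_j=\sum_i\psi_{a_i^j}-\sum_i\psi_{b_i^j}$, $j=1,2,3$, have the following properties. They are part of a linear coordinate system on $\T^\Lambda$. Under $\psi'=W(\psi)$ they satisfy a closed system in which $\vartheta_3'$ is a positive constant. The return map of this system to $\{\vartheta_3=0\}$ has a compact hyperbolic set of positive entropy.
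\end{lemma}
\begin{proof}
By dilation, it suffices to find $\Lambda\subset\mathbb Q$.

\emph{Step 1. The building block.} The set $\Gamma=\{-8,-7,0,3,5,7\}$ carries the resonance $a=(-7,0,7)$, $b=(-8,3,5)$, with $m=0$ and $\Delta=-120$. We claim that it has no other non-trivial resonance, up to reordering and exchanging the triples.

The two cubics differ by a constant, so any such resonance can be arranged as $b_1<a_1\le a_2<b_2\le b_3<a_3$. It satisfies $b_2-a_2=(a_1-b_1)+(a_3-b_3)$. The consecutive gaps of $\Gamma$ are $1,7,3,2,2$, so the only other candidate is $a=(-7,0,5)$, $b=(-8,3,3)$. Its sums of squares are $74\ne82$, which proves the claim.

\emph{Step 2. The set $\Lambda$.} Take three copies of $\Gamma$,
\[
\Gamma_1=\Gamma,\qquad\Gamma_2=7+s_2(\Gamma-7),\qquad\Gamma_3=s_3(\Gamma-7),
\]
and add six points $x_j,x_j'$, $j=1,2,3$. For the moment regard $s_2,s_3,x_j,x_j'$ as indeterminates. Then $\Gamma_1\cap\Gamma_2=\{7\}$, $\Gamma_1\cap\Gamma_3=\{0\}$ and $\Gamma_2\cap\Gamma_3=\emptyset$, so there are $22$ points.

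Consider a non-trivial resonance which holds identically in the indeterminates. By the linear relation it contains no $x_j$ or $x_j'$. Suppose it contains a point of $\Gamma_2\setminus\{7\}$. Replace each entry $7+s_2(g-7)$ by $g$, and every other entry by $7$. Comparing the coefficients of $s_2$ in the linear relation and of $s_2^2$ in the quadratic one, we see that the result is a non-trivial resonance in $\Gamma$. By Step 1, five of the original entries form $\Gamma_2\setminus\{7\}$. The linear relation forces the sixth to be $7$. The same argument applies to $\Gamma_3$.

Hence there is a non-zero polynomial $\mathcal P$ in the eight parameters with the following property. If $\mathcal P\ne0$, the $22$ points are distinct and the only non-trivial resonances are those of $\Gamma_1,\Gamma_2,\Gamma_3$. Let $\vartheta_j$ be their angles, and let $n_j\in\Gamma_j$ correspond to $-7\in\Gamma$. The variable $\psi_{n_j}$ occurs only in $\vartheta_j$, with coefficient one, so $\vartheta_j$ can replace it as a coordinate.

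\emph{Step 3. The reduced system.} Put $s_1=1$, and let $\iota_g=1$ for $g\in\{-7,0,7\}$ and $\iota_g=-1$ for $g\in\{-8,3,5\}$. Each resonance containing $n$ occurs $12$ times in \eqref{W}. So at the point of $\Gamma_j$ corresponding to $g$, the resonance of $\Gamma_j$ contributes $\iota_g\,g\cos\vartheta_j/(10s_j^2)$. Since $\sum_{g\in\Gamma}g=0$, it does not affect its own angle. It affects the other angles through the shared points, and we obtain
\begin{equation}\label{three}
\begin{aligned}
\vartheta_1'&=\zeta_1+\tfrac7{10}\big(s_2^{-2}\cos\vartheta_2+s_3^{-2}\cos\vartheta_3\big),\\
\vartheta_2'&=\zeta_2+\tfrac7{10}\cos\vartheta_1,\qquad\vartheta_3'=\zeta_3,
\end{aligned}
\end{equation}
where $\zeta_j=\sum_i\sigma_{a^j_i}-\sum_i\sigma_{b_i^j}$. There is no cosine in the last equation because the shared point is $g=0$ in $\Gamma_1$.

\emph{Step 4. A horseshoe.} Fix a rational $s_2>1$ with $\mathcal P(s_2,\cdot)\not\equiv0$, and consider \eqref{three} with $\zeta_1=\zeta_2=0$. Without the term containing $s_3^{-2}$, the first two equations are Hamiltonian with first integral $\sin\vartheta_1-s_2^{-2}\sin\vartheta_2$. The saddle $(\pi/2,\pi/2)$ is the only critical point on its level in $\T^2$, so it has a homoclinic loop $\vartheta^0(t)$. Up to a constant factor, the Melnikov function of the omitted term is
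\[
\varphi\mapsto\int_\R\cos\vartheta_1^0(t)\,\cos(\zeta_3t+\varphi)\,dt .
\]
The function $\cos\vartheta_1^0$ decays exponentially and is not identically zero. Fix $\zeta_*>0$ at which its Fourier transform does not vanish. For $\zeta_3=\zeta_*$ the Melnikov function is a non-zero sinusoid, so it has a simple zero.

By Melnikov's theorem, a simple zero yields a transverse homoclinic point of the return map for all small non-zero amplitudes of the forcing. By the Smale--Birkhoff theorem, such a point yields a compact hyperbolic set of positive entropy; see \cite[Theorems 4.5.3 and 5.3.5]{GH}. Fix a sufficiently large rational $s_3$ with $\mathcal P(s_2,s_3,\cdot)\not\equiv0$. The hyperbolic set persists for $(\zeta_1,\zeta_2,\zeta_3)$ near $(0,0,\zeta_*)$.

\emph{Step 5. Tuning.} It remains to realize these values of $\zeta_j$. Let $X$ be large and put
\[
x_j=n_j-\frac1X,\qquad x_j'=n_j-\frac1{t_jX},\qquad t_j\in[1,9].
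\]
At the points of $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ other than $n_1,n_2,n_3$, the numbers $\sigma_n$ stay bounded as $X\to\infty$. By \eqref{sigma}, uniformly on $[1,9]^3$,
\[
\zeta_j=\sigma_{n_j}+O(1)=X^2\big(2(1+t_j)^2-\tfrac52(1+t_j^2)\big)+O(X).
\]
Here $\zeta_j$ is extended by continuity to the faces where $x_i=x_i'$. The coefficient of $X^2$ is $3$ at $t_j=1$ and $-5$ at $t_j=9$. By the Poincar\'e--Miranda theorem, for large $X$ the value $(0,0,\zeta_*)$ is attained in the cube. Nearby rational $x_j,x_j'$ with $\mathcal P\ne0$ give the required set.
\end{proof}

The error terms in Lemma \ref{Ldrift} depend on all $22$ angles, so we need the following variant of the shadowing argument.

\begin{lemma}\label{Lrobust}
Let $\vartheta'=f(\vartheta)$ be the system of Lemma \ref{Ldesign}. There are $\kappa,h_0>0$ with the following property. If the $\vartheta$-component of a Lipschitz vector field on $\T^3\times\T^{19}$ is uniformly within $\kappa$ of $f(\vartheta)$, then its flow has entropy at least $h_0$.
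\end{lemma}
\begin{proof}
Let $\Pi$ be the return map of $f$ and $\mathcal K$ its hyperbolic set. Choose $r$ so small that the maximal number of $(n,3r)$-separated points of $\mathcal K$ grows exponentially in $n$. The perturbed return map is a homeomorphism of $\T^2\times\T^{19}$ whose first component is $\Pi+O(\kappa)$.

Given an orbit $(o_j)_{j\ge0}$ in $\mathcal K$, we seek a perturbed orbit with first components $o_j+\xi_j$, $|\xi_j|\le r$. Fix its initial second component. The later second components are then continuous functions of the preceding $\xi_i$, and we have to solve
\[
\xi_{j+1}-D\Pi(o_j)\xi_j=N_j(\xi_0,\dots,\xi_j),\qquad|N_j|\le C(r^2+\kappa),
\]
with continuous $N_j$. By hyperbolicity, the operator on the left has a right inverse on $\ell^\infty$ whose kernel decays exponentially, uniformly over $\mathcal K$. For small $r$, and then small $\kappa$, we obtain a self-map of $\{\sup|\xi_j|\le r\}$ which is continuous in the product topology. The Schauder--Tychonoff theorem gives a solution.

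The shadows of $(n,3r)$-separated orbits are $(n,r)$-separated, so the entropy of the perturbed return map is bounded below. The return times are bounded above. Abramov's formula and the variational principle now give the bound for the flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tchaos}]
1) Take $\Lambda$ from Lemma \ref{Ldesign}. For $\alpha\ge4\sum_{n\in\Lambda}n^2$ we have $\mu\ge\alpha/86>0$, so $\mathcal T_\Lambda$ exists and is hyperbolic. The torus of Lemma \ref{Ltorus} consists of complete bounded trajectories, so its image under $z\mapsto z+\eb Z(z)$ lies in $\A_L$.

The frequencies $\varpi_n$ cancel in the angles $\vartheta_j$. In the time $\tau=\eb|c|^2\mu^2t$, Lemma \ref{Ldrift} therefore gives
\[
d\vartheta/d\tau=f(\vartheta)+O(\mu^{-1})+O(\eb).
\]
The first error is below $\kappa/2$ once $\alpha$ exceeds an absolute constant $\alpha_0$. The second is below $\kappa/2$ for $L\ge L_1(\alpha,\omega)$. Lemma \ref{Lrobust} yields $h(L)\ge h_0\eb|c|^2\mu^2$, which proves 1).

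2) Now all the tori $\mathcal T_\Lambda$ are hyperbolic. We have $V=-\nabla\mathcal L$, where
\[
\mathcal L(z)=-\tfrac12\sum\lambda_n|z_n|^2+\tfrac12\|z\|^4-\tfrac14\sum|z_n|^4 .
\]
Both $\mathcal L$ and $\|V\|$ are rotation invariant. The right-hand side of \eqref{NF} is $V(z)+O(\eb)$ plus an infinitesimal rotation. On the attractor $z$ is uniformly bounded in $H^4$, and hence
\begin{equation}\label{lyap}
\frac d{dt}\mathcal L(z)\le-\|V(z)\|^2+C\eb,\qquad\Big|\frac d{dt}\|V(z)\|^2\Big|\le C .
\end{equation}
By compactness, if $\|V(z)\|$ is small, then $z$ is $H^3$-close to some $\mathcal T_\Lambda$. So $\mathcal L$ can increase only while its value is within $o(1)$ of one of its finitely many critical values. It follows that $\mathcal L(z(t'))\le\mathcal L(z(t))+o(1)$ for all $t'\ge t$, where $o(1)\to0$ as $L\to\infty$.

Fix a small $\kappa_1>0$. If $\|V(z(0))\|^2\ge\kappa_1$ and $L$ is large, \eqref{lyap} shows that $\mathcal L$ drops by at least $\kappa_1^2/C$. This loss cannot be recovered, so $z(0)$ is not recurrent. Thus every recurrent trajectory stays near a single $\mathcal T_\Lambda$ for all time, and lies on the corresponding torus of Lemma \ref{Ltorus}.

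By Poincar\'e recurrence and the variational principle, $h(L)$ is the largest of the entropies on these tori. A field with Lipschitz constant $C\eb$ on $\T^\Lambda$ has entropy at most $C|\Lambda|\eb$, and the theorem is proved.
\end{proof}

\begin{remark}
The tori with two or more modes are unstable, see \cite[Lemma 5.2]{KTZ}. The chaotic set found above is therefore of saddle type, and we make no claim about typical initial data. We have not computed $\alpha_0$. For integer $\alpha$ we do not know whether the upper bound $h(L)\le C/L$ remains true. Theorem \ref{Tmain} and the lower bound in Theorem \ref{Tchaos} do not exclude these values.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BV} A. Babin and M. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.
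\bibitem{Fe} N. Fenichel, \emph{Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J. 21 (1971), 193--226.
\bibitem{Fi} M. Field, \emph{Equivariant bifurcation theory and symmetry breaking}, J. Dynam. Differential Equations 1 (1989), 369--421.
\bibitem{GGMP} F. Giuliani, M. Guardia, P. Martin and S. Pasquali, \emph{Chaotic-like transfers of energy in Hamiltonian PDEs}, Comm. Math. Phys. 384 (2021); arXiv:2006.09309.
\bibitem{GT} B. Gr\'ebert and L. Thomann, \emph{Resonant dynamics for the quintic nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 455--477.
\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
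\bibitem{Hi} M. Hirsch, \emph{Systems of differential equations which are competitive or cooperative III. Competing species}, Nonlinearity 1 (1988), 51--71.
\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HKM} G. Huang, S. Kuksin and A. Maiocchi, \emph{Time-averaging for weakly nonlinear CGL equations with arbitrary potentials}, Fields Inst. Commun. 75 (2015); arXiv:1411.2143.
\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.
\bibitem{KTZ} A. Kostianko, E. Titi and S. Zelik, \emph{Large dispersion, averaging and attractors: three 1D paradigms}, Nonlinearity 31 (2018); arXiv:1601.00317. Statement numbers refer to the arXiv version.
\bibitem{Kul} A. N. Kulikov, \emph{Invariant tori of the weakly dissipative version of the Ginzburg--Landau equation}, Itogi Nauki Tekh. Sovrem. Mat. Pril. Temat. Obz. 216 (2022), 66--75.
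\bibitem{Mi} J. Mierczy\'nski, \emph{The $C^1$ property of carrying simplices for a class of competitive systems of ODEs}, J. Differential Equations 111 (1994), 385--409.
\bibitem{OTZ} I. Ovsyannikov, D. Turaev and S. Zelik, \emph{Bifurcation to chaos in the complex Ginzburg--Landau equation with large third-order dispersion}, Model. Anal. Inform. Sist. 22 (2015), 327--336.
\bibitem{SVM} J. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.
\bibitem{TZ} D. Turaev and S. Zelik, \emph{Analytical proof of space-time chaos in Ginzburg--Landau equations}, Discrete Contin. Dyn. Syst. 28 (2010); arXiv:1002.3406.
\end{thebibliography}
\end{document}
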